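\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\di}{\,\mathrm d}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Sharp stability of minimal central slices of the regular simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

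\begin{abstract}
Ambrus and G\'argy\'an proved that the smallest central hyperplane sections of the regular simplex are parallel to a facet. We strengthen their inequality by a quadratic stability term and determine its best constant in every dimension. The best dimension-free constant is $(7\sqrt3-11)/36$. We also extend their theorem from volume to all Dirichlet distributions, and thereby find the smallest central hyperplane sections of the body of real or complex density matrices. The main step compares an arbitrary normal vector directly with a two-valued one along a path of steepest descent.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Delta_n\subset\R^{n+1}$ be the regular simplex whose vertices are the standard basis vectors. Call $\mbf a\in\R^{n+1}$ \emph{admissible} if $\sum_j a_j=0$ and $\sum_j a_j^2=1$. The hyperplane sections of $\Delta_n$ through its centroid are the sets $\Delta_n\cap\mbf a^\perp$ with $\mbf a$ admissible, and we write
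\[
V(\mbf a):=\Vol_{n-1}(\Delta_n\cap\mbf a^\perp).
\]
For $1\le k\le\frac{n+1}2$, let $\mbf b_k$ be the admissible vector whose first $k$ coordinates share a positive value and whose other coordinates share a negative value. Up to sign and permutation, $\mbf b_1$ is the normal vector of a facet. Ambrus and G\'argy\'an~\cite{AG} recently settled a long-standing conjecture by proving that
\begin{equation}\label{eq:AG}
V(\mbf a)\ge V_{\min}:=V(\mbf b_1),
\end{equation}
with equality only for the sections parallel to a facet.

We determine how fast the volume has to grow away from these minimisers. Let $\delta(\mbf a)$ be the Euclidean distance from $\mbf a$ to the nearest permutation of $\pm\mbf b_1$. Explicitly,
\begin{equation}\label{eq:delta}
\delta(\mbf a)^2=2-2\sqrt{\tfrac{n+1}n}\,\|\mbf a\|_\infty .
\end{equation}
When $\delta(\mbf a)>0$, put
\[
Q(\mbf a):=\frac1{\delta(\mbf a)^2}\Big(\frac{V(\mbf a)}{V_{\min}}-1\Big).
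\]
For even $n$ we also need the admissible vector $\mbf b_*:=\frac1{\sqrt n}(1,\dots,1,0,-1,\dots,-1)$.

\begin{theorem}\label{th:main}
Let $n\ge2$. Every admissible vector $\mbf a\in\R^{n+1}$ satisfies
\begin{equation}\label{eq:main}
V(\mbf a)\ge\big(1+c_n\,\delta(\mbf a)^2\big)V_{\min},
\qquad\text{where}\quad
c_n=\begin{cases}
5/6,& n=2,\\
Q(\mbf b_{(n+1)/2}),& n\text{ odd},\\
\min\{Q(\mbf b_{n/2}),Q(\mbf b_*)\},& n\ge4\text{ even}.
\end{cases}
\end{equation}
The constant $c_n$ is best possible for every $n$, and
\[
\min_{n\ge2}c_n=c_3=\frac{7\sqrt3-11}{36}=0.0312\ldots,\qquad
\lim_{n\to\infty}c_n=\frac12\Big(\frac{\e}{\sqrt{2\pi}}-1\Big)=0.0422\ldots
\]
Moreover, if $\delta(\mbf a)\ge\delta(\mbf b_k)$, then $V(\mbf a)\ge V(\mbf b_k)$, with equality only for permutations of $\pm\mbf b_k$.
\end{theorem}

The constants are explicit, because
\begin{align*}
V(\mbf b_k)&=\frac{k^{k-\frac12}(n+1-k)^{n-k+\frac12}}{(k-1)!\,(n-k)!\,(n+1)^{n-1}},&
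\delta(\mbf b_k)^2&=2-2\sqrt{\frac{n+1-k}{kn}},\\
V(\mbf b_*)&=\frac{\sqrt{n(n+1)}}{2^{n-1}(n-1)!}\binom{n-2}{n/2-1},&
\delta(\mbf b_*)^2&=2-\frac{2\sqrt{n+1}}n .
\end{align*}

Our method is not tied to volume. Given weights $\gamma_1,\dots,\gamma_{n+1}>0$, set $N=\sum_j\gamma_j$ and $p_j=\gamma_j/N$. Let $\mbf D$ be a random point of $\Delta_n$ with the \emph{Dirichlet distribution}, whose density is proportional to $\prod_jx_j^{\gamma_j-1}$ and whose barycentre is $(p_1,\dots,p_{n+1})$. We call $\mbf u\in\R^{n+1}$ \emph{standardised} if $\sum_jp_ju_j=0$ and $\sum_jp_ju_j^2=1$. Equivalently, $\mbf u\cdot\mbf D$ has mean $0$ and variance $\frac1{N+1}$. Let $F_\gamma(\mbf u)$ be the density of $\mbf u\cdot\mbf D$ at $0$, as made precise in~\eqref{eq:F} below.

\begin{theorem}\label{th:dirichlet}
For arbitrary positive weights, a standardised vector $\mbf u$ minimises $F_\gamma$ if and only if $\Delta_n\cap\mbf u^\perp=\{\mbf x\in\Delta_n:x_j=p_j\}$ for an index $j$ of smallest weight.
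\end{theorem}

The case $\gamma_j\equiv1$ is \eqref{eq:AG}. Other weights give its matrix analogue. Let $\mathcal S_d$ be the convex body of real symmetric, or of complex Hermitian, positive semidefinite $d\times d$ matrices of trace $1$. We equip it with the Hilbert--Schmidt metric.

\begin{corollary}\label{cor:states}
Let $d\ge2$. The hyperplane sections of $\mathcal S_d$ through its centroid $\frac1dI$ that have minimal volume are exactly the sets $\{\varrho\in\mathcal S_d:\mbf v^*\varrho\,\mbf v=\frac1d\}$, where $\mbf v$ is a unit vector.
\end{corollary}

\subsection{Terminology and history}

Let $X_1,\dots,X_{n+1}$ be independent standard exponential random variables. Webb~\cite{Webb} expressed the section volume through the density of $\sum_ja_jX_j$ at the origin:
\begin{equation}\label{eq:sigma}
V(\mbf a)=\frac{\sqrt{n+1}}{(n-1)!}\,\sigma(\mbf a),\qquad
\sigma(\mbf a):=\frac1{2\pi}\int_{-\infty}^\infty\prod_{j=1}^{n+1}\frac1{1+\ii a_jt}\di t .
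\end{equation}
We use this definition of $\sigma$ for all vectors with at least two nonzero coordinates, so that $\sigma$ is positively homogeneous of degree $-1$. In the weighted setting we define
\begin{equation}\label{eq:F}
F_\gamma(\mbf u):=\frac{\Gamma(N)}{\sqrt{n+1}\,|\mbf u^\circ|\prod_j\Gamma(\gamma_j)}
\int_{\Delta_n\cap\mbf u^\perp}\prod_jx_j^{\gamma_j-1}\di\mbf x\ \in\ ]0,\infty],
\end{equation}
where $\mbf u^\circ$ is the orthogonal projection of $\mbf u$ onto $(1,\dots,1)^\perp$. The case $n=1$, with counting measure in the integral, is allowed. If all weights equal $1$ and $\mbf a$ is admissible, then $\sqrt{n+1}\,\mbf a$ is standardised and
\begin{equation}\label{eq:VF}
V(\mbf a)=\frac{n+1}{n!}\,F_\gamma\big(\sqrt{n+1}\,\mbf a\big).
\end{equation}

Webb proved that the largest central hyperplane sections contain $n-1$ vertices. The statement \eqref{eq:AG} goes back to Filliman~\cite{Filliman}. Brzezinski~\cite{Brz} obtained it up to a constant factor, and K\"onig~\cite{Konig} showed that $\mbf b_1$ is a local minimiser. Tang~\cite{Tang} proved the asymptotically sharp bound $\sigma(\mbf a)\ge1/\e$ by moving the integral to a contour on which the integrand is positive. The proof of \eqref{eq:AG} in~\cite{AG} takes another route: it shows that critical normal vectors have at most three nonzero values and then analyses those vectors.

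Stability estimates for extremal sections were obtained by Chasapis, Nayar and Tkocz~\cite{CNT} for $\ell_p$-balls, and by Myroshnychenko, Tang, Tatarko and Tkocz~\cite{MTTT} for Webb's maximal sections. We know of no earlier dimension-free stability estimate for \eqref{eq:AG}. Concerning Corollary~\ref{cor:states}, Do\u{g}an, Leake and Ravichandran~\cite[Corollary~2.5]{DLR} showed in the real case that all central hyperplane sections of $\mathcal S_d$ have asymptotically the same volume as $d\to\infty$.

\subsection{Ingredients of the proof}

Up to sign, a standardised vector with two distinct coordinates takes the values $M$ and $-1/M$ for some $M\ge1$. These values carry the total weights
\[
\alpha=\frac N{1+M^2},\qquad\beta=\frac{NM^2}{1+M^2}.
\]
Then $\mbf u\cdot\mbf D$ is an affine image of a beta random variable, and $F_\gamma(\mbf u)$ equals
\begin{equation}\label{eq:W}
W_N(M):=\frac{\Gamma(N)}{\Gamma(\alpha)\Gamma(\beta)}
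\Big(\frac\alpha N\Big)^{\alpha-\frac12}\Big(\frac\beta N\Big)^{\beta-\frac12}.
\end{equation}
This also yields the formulae for $V(\mbf b_k)$ and, since $\sigma$ ignores zero coordinates, for $V(\mbf b_*)$.

For a general standardised vector, write $m_k=\sum_jp_ju_j^k$ and
\[
M(\mbf u):=\frac12\Big(|m_3|+\sqrt{2m_4+2-m_3^2}\Big).
\]
The following comparison theorem is proved in Section~\ref{sec:comparison}.

\begin{theorem}\label{th:comparison}
For arbitrary positive weights, every standardised $\mbf u$ satisfies $1\le M(\mbf u)\le\|\mbf u\|_\infty$ and
\[
F_\gamma(\mbf u)\ge W_N\big(M(\mbf u)\big).
\]
Equality holds in the last inequality if and only if $\mbf u$ has exactly two distinct coordinates.
\end{theorem}

We use Tang's contour, which is the path of steepest descent of saddlepoint analysis~\cite{Daniels}. The new point is a parametrisation of this path for which the comparison reduces to two scalar Riccati inequalities. Section~\ref{sec:two} describes the function $W_N$.

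\begin{proposition}\label{prop:two}
For every $N>0$, the function $W_N$ is strictly decreasing on $[1,\infty[$. If $N>2$, it is strictly concave on $[1,\sqrt{N-1}]$.
\end{proposition}

These two results already give Theorem~\ref{th:dirichlet}, and hence a new proof of \eqref{eq:AG}. They also give the least volume at each of the distances $\delta(\mbf b_k)$. At the distances in between they give a lower bound, and we do not determine the exact minimum there. For the best constant in even dimensions, we must still treat the vectors that lie farther from the facet normals than every two-valued vector.

\begin{proposition}\label{prop:three}
Let $n=2m\ge4$ and $0<c<\frac12$. Suppose that $\mbf a$ minimises $V-c\,\delta^2V_{\min}$ among all admissible vectors, and that $\|\mbf a\|_\infty<\|\mbf b_m\|_\infty$. Then $\mbf a$ is a permutation of $\mbf b_*$.
\end{proposition}

Its proof, in Section~\ref{sec:three}, adapts two ideas of~\cite{AG}: a zero-diminishing reduction to three values, and a differential equation along the resulting one-parameter family. The pieces are assembled in Section~\ref{sec:completion}.

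\section{Comparison with two-valued normal vectors}\label{sec:comparison}

Fix the probabilities $p_j$ and a standardised vector $\mbf u$. With the principal logarithm, the function
\[
K(z):=-\sum_jp_j\ln(1-u_jz)=\frac{z^2}2+\frac{m_3z^3}3+O(z^4)
\]
is holomorphic near $0$ and in the upper half-plane. For $z=x+\ii y$ with $y>0$,
\[
\Im K'(z)=y\sum_j\frac{p_ju_j^2}{|1-u_jz|^2}>0 .
\]
Thus $x\mapsto\Im K(x+\ii y)$ increases strictly, from $-\pi\sum_{u_j<0}p_j$ to $\pi\sum_{u_j>0}p_j$. Its unique zero $x=x(y)$ is analytic in $y$. Our contour is the curve $z=x(y)+\ii y$, $y>0$. Along it, set
\[
v:=-K(z)=\sum_jp_j\ln|1-u_jz|,\qquad s:=y-\int_0^y y\di v .
\]
Then $v\to\infty$ as $y\to\infty$. Also $\mathrm dz/\mathrm dv=-1/K'(z)$ has positive imaginary part, so $v$ increases with $y$ and $s\le y$.

Near the origin, $\Im K(x+\ii y)/y=x+m_3(x^2-y^2/3)+\cdots$ is analytic, and even in $y$. The implicit function theorem gives $x=m_3y^2/3+O(y^4)$ and $v=y^2/2+O(y^4)$. Therefore
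\begin{equation}\label{eq:start}
x=\frac{m_3}3s^2+O(s^4),\qquad y=s+\frac{s^3}3+O(s^5)\qquad(s\to0).
\end{equation}

We first derive the equations of the contour, then express $F_\gamma(\mbf u)$ as an integral along it, and finally bound its horizontal displacement. Put $\varepsilon:=m_4-m_3^2-1$.

\begin{lemma}[Equations of the contour]\label{lem:ode}
The variable $s$ increases strictly along the contour and ranges over an interval $]0,s_\infty[$, where $s_\infty\le\infty$. With primes denoting $\mathrm d/\mathrm ds$,
\begin{equation}\label{eq:ode}
x'=\frac{(x+\kappa)|z|^2-x}{\lambda y},\qquad
y'=1+\frac{|z|^2}\lambda,\qquad
v'=\frac{y'-1}y,
\end{equation}
where the real functions $\lambda$ and $\kappa$ have the following properties. If $\mbf u$ is two-valued, then $\varepsilon=0$, $\lambda=1$ and $\kappa=m_3$. Otherwise $\varepsilon>0$, $\lambda>1$ and
\begin{equation}\label{eq:CS}
|\kappa-m_3|\le\sqrt{\varepsilon(\lambda-1)} .
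\end{equation}
\end{lemma}

\begin{proof}
We take two steps of the classical Jacobi continued fraction. For a finitely supported measure $\nu$ on $\R$, let $C_\nu(w)=\int(w-t)^{-1}\di\nu(t)$. If $\nu$ is a probability measure, then $C_\nu$ has one zero in each gap between consecutive atoms and no other zeros, and its derivative there is negative. Partial fractions give
\[
\frac1{C_\nu(w)}=w-\int t\di\nu(t)-C_{\nu_1}(w),
\]
where $\nu_1$ is a nonnegative measure with one atom fewer than $\nu$. Expansion at infinity shows that the mass of $\nu_1$ is the variance of $\nu$.

Take $\nu=\sum_jp_j\delta_{u_j}$. Then $1/C_\nu(w)=w-w^{-1}-m_3w^{-2}-(m_4-1)w^{-3}-\cdots$, so $\nu_1$ is a probability measure with mean $m_3$ and variance $\varepsilon$. A second step gives
\[
\frac1{C_\nu(w)}=w-\frac1{w-m_3-C_\tau(w)},
\]
where $\tau\ge0$ has mass $\varepsilon$ and vanishes exactly when $\mbf u$ is two-valued. For $w=1/z$ we have $K'(z)=w(wC_\nu(w)-1)$, whence
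\[
\frac{\mathrm dz}{\mathrm dv}=-\frac1{K'(z)}=z-\frac1z+m_3+C_\tau(w).
\]
Set $\kappa=m_3+\Re C_\tau(w)$ and $\lambda=1+\int|w-t|^{-2}\di\tau(t)$. Taking real and imaginary parts,
\[
\frac{\mathrm dx}{\mathrm dv}=x-\frac x{|z|^2}+\kappa,\qquad
\frac{\mathrm dy}{\mathrm dv}=y+\frac{\lambda y}{|z|^2},\qquad\text{so}\qquad
\frac{\mathrm ds}{\mathrm dv}=\frac{\lambda y}{|z|^2}>0 .
\]
This proves \eqref{eq:ode}, and \eqref{eq:CS} is the Cauchy--Schwarz inequality for $\tau$.
\end{proof}

\begin{lemma}[Contour formula]\label{lem:formula}
For every $N>0$ and $\gamma_j=Np_j$,
\begin{equation}\label{eq:formula}
F_\gamma(\mbf u)=\frac N\pi\int_0^{s_\infty}\e^{-Nv(s)}\di s .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that all $\gamma_j\ge2$. Let $Y_j$ be independent gamma variables of shape $\gamma_j$ and scale $1$. Then $\sum_ju_jY_j$ has the law of $Y\,\mbf u\cdot\mbf D$, where $Y$ is an independent gamma variable of shape $N$. The density of $\mbf u\cdot\mbf D$ is bounded and continuous, so the density of $\sum_ju_jY_j$ at $0$ is $F_\gamma(\mbf u)\,\mathbb EY^{-1}=F_\gamma(\mbf u)/(N-1)$. Fourier inversion gives
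\[
\frac{F_\gamma(\mbf u)}{N-1}=\frac1{2\pi}\int_{-\infty}^\infty\e^{NK(\ii t)}\di t
=\frac1\pi\Im\int_0^{\ii\infty}\e^{NK(z)}\di z=\frac1\pi\int_0^\infty\e^{-Nv}\di y .
\]
The last step is Cauchy's theorem, which applies because $\e^{NK(z)}=O(|z|^{-4})$ at infinity. Integration by parts gives $\int\e^{-Nv}y\di v=\frac1N\int\e^{-Nv}\di y$. As $\mathrm ds=\mathrm dy-y\di v$, we obtain \eqref{eq:formula} for large $N$.

As functions of $N$, the integrals in \eqref{eq:F} and \eqref{eq:formula} are Laplace transforms of positive measures on $[0,\infty[$. Their prefactors are holomorphic and nonzero for $\Re N>0$. By Landau's theorem \cite[Chapter~II, Theorem~5b]{Widder}, a finite abscissa of convergence of such a transform is a singular point. Hence, if one of the two abscissae is positive, they coincide. The identity extends to all positive $N$ to the right of the abscissae by analyticity, and to a positive abscissa itself by monotone convergence. For any remaining $N>0$, both sides are infinite.
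\end{proof}

For the rest of this section let $M=M(\mbf u)$. By its definition, $M$ is the positive solution of
\begin{equation}\label{eq:M}
M-\frac1M=|m_3|+\frac\varepsilon{2M}.
\end{equation}
In particular, $M\ge1$.

\begin{lemma}[Barrier]\label{lem:barrier}
If $\mbf u$ is two-valued and $m_3\ge0$, then $s_\infty\le\pi/M$ and $x=\frac1M-y\cot Ms$. If $\mbf u$ is not two-valued, then
\[
|x|<\frac1M-y\cot Ms\qquad\text{for }0<s<\min\{s_\infty,\pi/M\}.
\]
\end{lemma}

\begin{proof}
Put $\xi=(\frac1M-x)/y$. From \eqref{eq:ode},
\begin{equation}\label{eq:xi}
y^2\big(\xi'+M(1+\xi^2)\big)=M|z|^2-x-\frac{(\kappa+\frac1M)|z|^2-x}\lambda .
\end{equation}
In the first case $\lambda=1$ and $\kappa+\frac1M=M$, so the right-hand side vanishes. Since $\xi\to\infty$ as $s\to0$, we get $\xi=\cot Ms$. As $\xi$ is finite along the contour, $s_\infty\le\pi/M$.

Now let $\varepsilon>0$. By \eqref{eq:start},
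\begin{equation}\label{eq:start2}
\frac1M-y\cot Ms=\frac13\Big(M-\frac1M\Big)s^2+O(s^4).
\end{equation}
Since $M-\frac1M>|m_3|$, we have $\xi>\cot Ms$ for small $s>0$. Suppose that equality first occurs at some $s<\min\{s_\infty,\pi/M\}$. At this point $\xi'\le-M(1+\xi^2)$. Because $y\ge s$, we also have there
\[
|1-Mz|=My\sqrt{1+\xi^2}=\frac{My}{\sin Ms}>1 .
\]
On the other hand, \eqref{eq:CS}, the arithmetic--geometric mean inequality and \eqref{eq:M} give
\[
\kappa+\frac1M\le|m_3|+\frac\varepsilon{2M}+\frac M2(\lambda-1)+\frac1M=\frac M2(\lambda+1).
\]
So the right-hand side of \eqref{eq:xi} is at least
\[
\Big(1-\frac1\lambda\Big)\Big(\frac M2|z|^2-x\Big)=\Big(1-\frac1\lambda\Big)\frac{|1-Mz|^2-1}{2M}>0,
\]
a contradiction. This proves the bound for $x$. Replacing $\mbf u$ by $-\mbf u$ changes the sign of $x$ and preserves $y$, $s$ and $M$, which gives the bound for $-x$.
\end{proof}

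\begin{proof}[Proof of Theorem~\ref{th:comparison}]
We may assume that $m_3\ge0$. For $T=\|\mbf u\|_\infty$, direct expansion shows that
\[
2\Big(T^2-m_3T-1-\frac\varepsilon2\Big)=\sum_jp_j(T^2-u_j^2)\Big(u_j+\frac1T\Big)^2+\Big(T-\frac1T-m_3\Big)^2\ge0 .
\]
By \eqref{eq:M}, this means that $M\le T$. If $\mbf u$ is two-valued, then $m_3=T-1/T$ and $M=T$, so $F_\gamma(\mbf u)=W_N(M)$.

Assume that $\mbf u$ is not two-valued. Let $y_0(s)$ and $v_0(s)$, $0<s<s_0$, be the functions associated with the vector $(M,-1/M)$ and the weights $(\alpha,\beta)$. Define
\[
\Phi(s,y):=1+y^2+\Big(\frac1M-y\cot Ms\Big)^2 .
\]
Lemmas~\ref{lem:ode} and~\ref{lem:barrier} give $y_0'=\Phi(s,y_0)$ and $y'<\Phi(s,y)$ for $0<s<\min\{s_0,s_\infty\}$. Hence $(y_0-y)'>k\,(y_0-y)$, where
\[
k(s)=y+y_0-\Big(\frac2M-(y+y_0)\cot Ms\Big)\cot Ms
\]
is bounded near $0$ by \eqref{eq:start2}. Thus $(y_0-y)\exp(-\int_0^sk)$ increases strictly from $0$, and $y<y_0$. Since $y\to\infty$ as $s\to s_\infty$, it follows that $s_\infty\ge s_0$. Integrating the last equation in \eqref{eq:ode} and using \eqref{eq:start}, we obtain
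\[
v_0(s)-v(s)=\ln\frac{y_0(s)}{y(s)}+\int_0^s\Big(\frac1y-\frac1{y_0}\Big)>0\qquad(0<s<s_0).
\]
Lemma~\ref{lem:formula}, applied to both vectors, now gives $F_\gamma(\mbf u)>W_N(M)$.
\end{proof}

\section{Normal vectors with two values}\label{sec:two}

Write $\Gamma(x)=\sqrt{2\pi}\,x^{x-\frac12}\e^{-x+\mu(x)}$. Then \eqref{eq:W} becomes
\begin{equation}\label{eq:Wmu}
W_N(M)=\sqrt{\frac N{2\pi}}\;\e^{\mu(N)-\mu(\alpha)-\mu(\beta)} .
\end{equation}
Binet's second formula states that $\mu(x)=J(1/x)$, where
\[
J(r)=\int_0^\infty\arctan(rt)\di\omega(t),\qquad \mathrm d\omega(t)=\frac{2\di t}{\e^{2\pi t}-1}.
\]
Here $\int t\di\omega=\frac1{12}$ and $\int t^3\di\omega=\frac1{120}$. Consequently $\mu$ is positive and decreasing, and
\begin{equation}\label{eq:mu}
\frac1{12x}-\frac1{360x^3}<\mu(x)<\frac1{12x}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Put $r_1=1/\alpha=(1+M^2)/N$ and $r_2=1/\beta=(1+M^{-2})/N$. By \eqref{eq:Wmu}, $W_N$ is a constant multiple of $\e^{-\phi}$, where $\phi(M)=J(r_1)+J(r_2)$. We have
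\[
\phi'(M)=\frac{2M}N\big(J'(r_1)-M^{-4}J'(r_2)\big),\qquad J'(r)=\int_0^\infty\frac{t\di\omega(t)}{1+r^2t^2}.
\]
Since $r_1=M^2r_2$, we have $1+r_1^2t^2<M^4(1+r_2^2t^2)$ for $M>1$. Thus $\phi'>0$ there, and $W_N$ is strictly decreasing.

Now let $1\le M\le\sqrt{N-1}$, so that $r_1,r_2\le1$. For $0<r\le1$ the integral formula gives
\[
\frac3{40}=\frac1{12}-\frac1{120}\le J'(r)\le\frac1{12},\qquad J''(r)\ge-\frac1{60}.
\]
Differentiating in $M$, we find $r_1''=2/N$, $r_2''=6/(NM^4)$ and $(r_i')^2\le2r_i''$ for $i=1,2$. Therefore
\[
\phi''\ge\Big(\frac3{40}-\frac1{30}\Big)(r_1''+r_2'')\ge\frac1{12N},
\qquad(\phi')^2\le\Big(\frac M{6N}\Big)^2\le\frac1{36N}.
\]
Hence $(\e^{-\phi})''=((\phi')^2-\phi'')\e^{-\phi}<0$.
\end{proof}

\section{Normal vectors with three values}\label{sec:three}

This section proves Proposition~\ref{prop:three}. Let $\mbf x\in\R^{n+1}$ have coordinate sum zero and at least four nonzero coordinates. With $\zeta=-\ii t$, write
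\[
\langle\psi\rangle:=\frac1{2\pi}\int_{-\infty}^\infty\psi(\zeta)\prod_j\frac1{1-x_j\zeta}\di t,
\qquad G(u):=\Big\langle\frac\zeta{1-u\zeta}\Big\rangle .
\]
The product is $O(t^{-4})$. Hence $G$ is continuously differentiable on $\R$, and $\sigma$ is continuously differentiable near $\mbf x$ with $\partial_j\sigma(\mbf x)=G(x_j)$. At nonzero nodes, the divided differences of $G$ are
\begin{equation}\label{eq:dd}
G[u_0,\dots,u_k]=\Big\langle\prod_{i=0}^k\frac\zeta{1-u_i\zeta}\Big\rangle .
\end{equation}
Integration by parts gives $\langle\psi'+\psi\sum_jx_j/(1-x_j\zeta)\rangle=0$. The choices $\psi=\zeta$, $\psi=1$ and $\psi=\zeta^2/(1-u\zeta)$ yield, respectively,
\begin{equation}\label{eq:euler}
\sum_jx_jG(x_j)=-\sigma(\mbf x),\qquad\sum_jx_j^2G(x_j)=0,\qquad 2G(u)+uG'(u)+\sum_jx_jG[x_j,u]=0 .
\end{equation}

We use two classical facts. First, convolution of a bounded function with the density of $aX_1$, $a\neq0$, does not increase its number of sign changes (Schoenberg; see~\cite{Karlin}). Second, let a nonzero continuous function on $[0,\infty[$ have polynomial growth. Then the number of positive zeros of its Laplace transform is at most its number of sign changes (Laguerre and P\'olya; see \cite[Section~2]{AG}).

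\begin{lemma}[Zero-diminishing step]\label{lem:shape}
Let $L<0$ and $u_1<u_2$. If $G'(u_1)\le L$ and $G'(u_2)\le L$, then $G'<L$ on $]u_1,u_2[$.
\end{lemma}

\begin{proof}
The density of $\sum_jx_jX_j$ is $f(r)=\langle\e^{-r\zeta}\rangle$. Its second derivative is continuous and vanishes at $\pm\infty$, and
\begin{equation}\label{eq:Gf}
G'(u)=\int_0^\infty f''(-ur)\,r\e^{-r}\di r .
\end{equation}
In particular, $G'$ vanishes at $\pm\infty$.

Write $f=f_1*f_2$, where $f_1$ is the density of $x_iX_i+x_jX_j$ for some $x_i>0>x_j$, and $f_2$ is the bounded continuous density of the remaining sum. On each half-line $f_1$ is an exponential function. So the distribution $f_1''-L$ is a bounded positive function minus a multiple of the Dirac mass at $0$. Spread this mass uniformly over a short interval around $0$. The resulting function has two sign changes, so its convolution with $f_2$ has at most two. Shrinking the interval and passing to the pointwise limit, we see that $f''-L$ has at most two sign changes.

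By \eqref{eq:Gf}, for $u\neq0$,
\[
G'(u)-L=\frac1{u^2}\int_0^\infty r\big(f''(-r\sgn u)-L\big)\e^{-r/|u|}\di r .
\]
Applying the Laguerre--P\'olya bound on both half-lines, we find at most two nonzero solutions of $G'(u)=L$. As $L<0$ was arbitrary, $G'$ takes each negative value at most three times.

If $G'>L$ somewhere in $]u_1,u_2[$, then values slightly above $L$ are taken at least four times. So $G'\le L$ on this interval. If equality holds at an interior point, then $G'<L$ somewhere on each side of it, and values slightly below $L$ are taken at least four times. This is again impossible.
\end{proof}

From now on $n=2m\ge4$. For $0\le s\le s_1:=\frac m{m+1}$, define
\[
\mbf x(s):=(\underbrace{1,\dots,1}_m,-s,\underbrace{-b,\dots,-b}_m),\qquad b=1-\frac sm,\qquad\mbf a(s):=\frac{\mbf x(s)}{|\mbf x(s)|}.
\]
This arc of admissible vectors joins $\mbf a(0)=\mbf b_*$ to $\mbf a(s_1)=\mbf b_m$.

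\begin{lemma}[Reduction to an arc]\label{lem:arc}
Up to sign and permutation, the vector $\mbf a$ of Proposition~\ref{prop:three} equals $\mbf a(s)$ for some $s\in[0,s_1[$.
\end{lemma}

\begin{proof}
Put $T=\|\mbf a\|_\infty$. The assumption $T<\|\mbf b_m\|_\infty$ shows that $\mbf a$ is not two-valued and that
\begin{equation}\label{eq:large}
T^{-2}>m+\frac{m^2}{m+1}>3 .
\end{equation}
So $\mbf a$ has at least four nonzero coordinates. Let $G$ be the function associated with $\mbf a$.

By \eqref{eq:delta} and \eqref{eq:sigma}, the pair $(\mbf a,T)$ minimises $\sigma(\mbf a)+\rho T$ over admissible vectors subject to $|a_j|\le T$, where $\rho=2c\sqrt{(n+1)/n}\,\sigma(\mbf b_1)$. The two equality constraints have independent gradients, and increasing $T$ makes all the inequalities strict. Hence the Karush--Kuhn--Tucker conditions hold: there are $L,\ell\in\R$ and $e_j\ge0$ such that $g(u):=G(u)-Lu-\ell$ satisfies
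\[
g(a_j)=-e_j\sgn a_j,\qquad\sum_je_j=\rho,\qquad e_j=0\ \text{ if }|a_j|<T .
\]
Multiplying by $a_j$, summing and using \eqref{eq:euler}, we get $L=\rho T-\sigma(\mbf a)$. This is negative, since $\rho T\le2c\,\sigma(\mbf b_1)<\sigma(\mbf a)$ by \eqref{eq:AG}. Some $e_j$ is positive, so after a change of sign we may assume that $T$ is a coordinate of $\mbf a$ and $g(T)<0$.

Let $u_1<\dots<u_r$ be the other values taken by the coordinates, where $r\ge2$. Then $g(u_1)\ge0$ and $g(u_2)=\dots=g(u_r)=0$. By the mean value theorem, $g'\le0$ somewhere in $]u_1,u_2[$ and somewhere in $]u_r,T[$. Lemma~\ref{lem:shape} gives $g'<0$ on $[u_2,u_r]$. Hence $r=2$ and $g'(u_2)<0$.

Suppose that two coordinates equal $u_2$. Replace them by $u_2\pm\eta$. This changes $\sigma$ by $\eta^2G'(u_2)+o(\eta^2)$ and the Euclidean norm by $\eta^2+o(\eta^2)$. After normalisation, the objective has changed by
\[
\eta^2\big(G'(u_2)+\sigma(\mbf a)-\rho T\big)+o(\eta^2)=\eta^2g'(u_2)+o(\eta^2),
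\]
which is negative for small $\eta$. So $u_2$ occurs only once.

Thus $\mbf a/T$ consists of $k$ coordinates $1$, one coordinate $-s$ and $l$ coordinates $-b$, where $k+l=2m$ and $-1<s<b\le1$. From $k=s+lb<l+1$ we get $k\le m$. If $k\le m-1$, then
\[
T^{-2}=k+s^2+\frac{(k-s)^2}l\le m+\frac{m^2}{m+1},
\]
contrary to \eqref{eq:large}. Hence $k=l=m$ and $s=m(1-b)\ge0$. Finally, $s<b$ means that $s<s_1$.
\end{proof}

\begin{lemma}[Concavity along the arc]\label{lem:concave}
On $]0,s_1[$, the norm $T=\|\mbf a(s)\|_\infty$ is strictly increasing, and $\sigma(\mbf a(s))$ is a strictly concave function of $T$.
\end{lemma}

\begin{proof}
Let $G$ be the function associated with $\mbf x=\mbf x(s)$, and put
\[
h=b-s,\quad R=|\mbf x|,\quad P=\sum_jx_j^3,\quad S=\sigma(\mbf x),\quad U=-G[-s,-b],\quad E=S-R^2U,\quad q=R^2E .
\]
These are smooth functions of $s\in\,]0,s_1]$. We have $0<h<1$ on $]0,s_1[$ and $h(s_1)=0$. Moreover,
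\begin{equation}\label{eq:basic}
R^2=\frac m{m+1}(2m+1+h^2),\qquad R'=-\frac hR,\qquad S'=G(-b)-G(-s)=hU .
\end{equation}
Since $T=1/R$ and $\sigma(\mbf a(s))=RS$, it follows that $T'=h/R^3>0$ and
\begin{equation}\label{eq:slope}
(RS)'=-qT',\qquad q'=-2hE+3hR^2U-R^4U' .
\end{equation}
We must show that $q'>0$ on $]0,s_1[$.

\smallskip
\emph{Step 1: a differential equation.}
Choose $\ell$ so that $g(u):=G(u)+Uu-\ell$ vanishes at $-s$ and $-b$. The first two identities in \eqref{eq:euler} give $mg(1)=-E$ and $\ell R^2=E+PU$. The third, taken at $u=-s$ and at $u=-b$, gives
\[
2s\,g'(-s)=3Us+2\ell-\frac E{1+s},\qquad(m+1)b\,g'(-b)=3Ub+2\ell-\frac E{1+b}.
\]
Differentiating the integral \eqref{eq:dd} for $U$ with respect to $s$, we obtain
\[
U'=2G[-s,-s,-b]-\frac{m+1}mG[-s,-b,-b]=\frac1h\Big(2g'(-s)+\frac{m+1}mg'(-b)\Big).
\]
As $s+mb=m$ and $s(1+s)+mb(1+b)=R^2$, these relations combine to
\[
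sbh\,U'=\frac{3(m+1)}m\,sb\,U+\frac{2(E+PU)}{R^2}-\frac{R^2E}{m(1+s)(1+b)} .
\]
Substituting into \eqref{eq:slope} and using the first identity in \eqref{eq:basic}, we arrive at
\begin{equation}\label{eq:q}
\frac{sbh}{R^2}\,q'=BE-AU,
\end{equation}
where
\[
A=3(2m+1)sb+2P,\qquad B=B_0-2-\frac{2sbh^2}{R^2},\qquad B_0=\frac{R^4}{m(1+s)(1+b)} .
\]

\smallskip
\emph{Step 2: $B\ge0$, and $H:=RB/A+2/R$ satisfies $H'<0$ on $]0,s_1[$.}
We have $(sb)'=1-2s/m>0$ and $P'=3(b^2-s^2)>0$. So $A$ increases from $A(0)=0$, and
\[
0<A\le A(s_1)=\frac{m(2m+1)(3m+2)}{(m+1)^2}<\frac{3m(2m+1)}{m+1}\le3R^2 .
\]
Next, because $m\ge2$ and $s<b\le1$,
\[
\frac{B_0'}{B_0}=-\frac{4h}{R^2}-\frac1{1+s}+\frac1{m(1+b)}\le-\frac{4h}{R^2}-\frac14 .
\]
In particular $B_0\ge B_0(s_1)=m\ge2$. Since $sb/R^2$ increases and $sb|h'|=sb\frac{m+1}m\le1$, we also have $-(2sbh^2/R^2)'\le4h/R^2$. Altogether,
\[
B'\le-\frac12-\frac{4h}{R^2},\qquad B\ge B(s_1)=m-2\ge0 .
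\]
As $R/A$ decreases, we conclude that
\[
H'\le\frac{RB'}A+\frac{2h}{R^3}\le\frac1{3R}\Big(\frac{2h}{R^2}-\frac12\Big)<0 .
\]
The last inequality holds because $R^2\ge\frac23(5+h^2)>4h$ for $h<1$.

\smallskip
\emph{Step 3: the sign of $q'$.}
Let $Z=(H-T)q-RS$, and note that $H-T>0$. Equations \eqref{eq:q} and \eqref{eq:slope} give
\[
Z=\frac{sbhR}A\,q',\qquad Z'=H'q+(H-T)q' .
\]
Thus $Z(s_1)=0$, and therefore $q(s_1)>0$. Let $]s_2,s_1]\subset\,]0,s_1]$ be the largest interval of this form on which $q>0$. At any interior point where $Z\le0$, we have $q'\le0$ and hence $Z'<0$. From such a point onwards, $Z$ would be negative and decreasing, contradicting $Z(s_1)=0$. So $Z>0$ on $]s_2,s_1[$. If $s_2>0$, then $q(s_2)=0$ and $Z(s_2)=-RS<0$, contradicting continuity. Hence $s_2=0$, and $q'>0$ on $]0,s_1[$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
By Lemma~\ref{lem:arc}, we may assume that $\mbf a=\mbf a(s)$ with $0\le s<s_1$. By Lemma~\ref{lem:concave} and \eqref{eq:delta}, the function $V-c\,\delta^2V_{\min}$ is strictly concave in $T$ on the open arc, so it has no minimum there. Thus $s=0$. It remains to note that $-\mbf b_*$ is a permutation of $\mbf b_*$.
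\end{proof}

\section{Completion of the proofs}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Write $W=W_{n+1}$ and $M=\sqrt{n+1}\,\|\mbf a\|_\infty\in[1,\sqrt n]$. Then $\delta(\mbf a)^2=2-2M/\sqrt n$. By \eqref{eq:VF}, Theorem~\ref{th:comparison} and Proposition~\ref{prop:two},
\[
\frac{V(\mbf a)}{V_{\min}}\ge\frac{W(M)}{W(\sqrt n)},
\]
with equality exactly for two-valued vectors. Since $W$ is strictly decreasing, this proves the last assertion of the theorem. For $M<\sqrt n$ it also gives
\begin{equation}\label{eq:Q}
Q(\mbf a)\ge\Theta(M):=\frac{\sqrt n}{2W(\sqrt n)}\cdot\frac{W(M)-W(\sqrt n)}{\sqrt n-M}>0,
\end{equation}
again with equality for two-valued vectors. The function $\Theta$ is increasing, because $W$ is concave.

If $n$ is odd, then $M=1$ for $\mbf b_{(n+1)/2}$, so this vector minimises $Q$.

Let $n=2m\ge4$ and $c=\min\{Q(\mbf b_m),Q(\mbf b_*)\}>0$. By \eqref{eq:Wmu} and \eqref{eq:mu}, $V(\mbf b_m)/V_{\min}<\e^{\mu(1)}<1.1$. Also $\delta(\mbf b_m)^2\ge2-2\sqrt{3/8}>0.7$, so $c<\frac12$. The continuous function $V-c\,\delta^2V_{\min}$ attains its minimum at some admissible $\mbf a$. If $\|\mbf a\|_\infty\ge\|\mbf b_m\|_\infty$, then either $\delta(\mbf a)=0$ or $Q(\mbf a)\ge Q(\mbf b_m)\ge c$ by \eqref{eq:Q}. Otherwise $Q(\mbf a)=Q(\mbf b_*)\ge c$ by Proposition~\ref{prop:three}. In every case the minimum is at least $V_{\min}$. This is \eqref{eq:main}, and equality holds at $\mbf b_m$ or at $\mbf b_*$.

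For $n=2$, let $\theta\in\,]0,\frac\pi6]$ be the angle between $\mbf a$ and the nearest permutation of $\pm\mbf b_1$. The centroid divides the chord into parts of lengths $r/\sin(\frac\pi3\pm\theta)$, where $r$ is the inradius. Hence
\[
\frac{V(\mbf a)}{V_{\min}}=\frac{3\cos\theta}{4\cos^2\theta-1},\qquad Q(\mbf a)=\frac{4\cos\theta+1}{2(4\cos^2\theta-1)} .
\]
The last expression increases with $\theta$ and tends to $\frac56$ as $\theta\to0$.

It remains to compare the constants. For $n=3$ we have $V(\mbf b_2)=\frac12$, $V_{\min}=\frac{9\sqrt3}{32}$ and $\delta(\mbf b_2)^2=2-\frac2{\sqrt3}$, so $c_3=\frac{7\sqrt3-11}{36}<\frac1{32}$. For $n\ge4$, we use \eqref{eq:Wmu}, \eqref{eq:mu} and $\mu(1)=1-\frac12\ln2\pi>0.081$ to get
\[
c_n\ge\Theta(1)=\frac{\e^{\mu(1)+\mu(n)-2\mu(\frac{n+1}2)}-1}{2-2/\sqrt n}
>\frac{0.081+\frac1{13n}-\frac1{3(n+1)}}{2-2/\sqrt n}>\frac1{32}.
\]
The last inequality is equivalent to $(n+1)\big(0.0185+\frac1{16\sqrt n}+\frac1{13n}\big)>\frac13$. The left-hand side of this increases for $n\ge4$ and exceeds $0.34$ at $n=4$. Finally, $\Theta(1)\le c_n\le Q(\mbf b_{\lfloor(n+1)/2\rfloor})$ for $n\ge3$. By \eqref{eq:Wmu}, both bounds tend to $\frac12(\e^{\mu(1)}-1)$, and $\e^{\mu(1)}=\e/\sqrt{2\pi}$.
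\end{proof}

Both candidates for $c_n$ occur in even dimensions. For $n=4$ one finds $Q(\mbf b_2)<0.05<Q(\mbf b_*)$. As $n\to\infty$, \eqref{eq:Wmu} and \eqref{eq:mu} give $V(\mbf b_*)/V(\mbf b_{n/2})=1+O(n^{-2})$, whereas $\delta(\mbf b_*)^2-\delta(\mbf b_{n/2})^2\sim n^{-3/2}$. Hence $c_n=Q(\mbf b_*)<Q(\mbf b_{n/2})$ for all large even $n$.

\begin{proof}[Proof of Theorem~\ref{th:dirichlet}]
By the Cauchy--Schwarz inequality,
\[
(p_ju_j)^2=\Big(\sum_{i\ne j}p_iu_i\Big)^2\le(1-p_j)(1-p_ju_j^2).
\]
So $u_j^2\le1/p_j-1$, with equality exactly when all the other coordinates coincide. Put $M_*=(1/\min_jp_j-1)^{1/2}$. Theorem~\ref{th:comparison} and Proposition~\ref{prop:two} give
\[
F_\gamma(\mbf u)\ge W_N(\|\mbf u\|_\infty)\ge W_N(M_*).
\]
Equality forces $\|\mbf u\|_\infty=M_*$. This means that, for some $j$ of smallest weight, all coordinates other than $u_j$ coincide. Equivalently, the section is $\{x_j=p_j\}$. Conversely, such a vector is two-valued, so it gives equality.
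\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:states}]
A central hyperplane has the form $\{\varrho:\tr(A\varrho)=0\}$, where $A$ is self-adjoint, $\tr A=0$ and $\tr A^2=1$. Orthogonal or unitary conjugation is an isometry of $\mathcal S_d$, so we may take $A$ to be diagonal. Its diagonal is then an admissible vector $\mbf a\in\R^d$.

Let $k=1$ in the real case and $k=2$ in the complex case. The matrices in $\mathcal S_d$ with a given positive diagonal $\mbf x$ arise from the positive semidefinite matrices with unit diagonal by multiplying the $(i,j)$ entry by $\sqrt{x_ix_j}$. The volume of this fibre is therefore proportional to $\prod_jx_j^{k(d-1)/2}$. Thus the diagonal of a uniformly distributed $\varrho\in\mathcal S_d$ has the Dirichlet distribution with all weights equal to $1+k(d-1)/2$.

The volume of the section is $\Vol(\mathcal S_d)$ times the density of $\tr(A\varrho)$ at $0$, that is, $\sqrt d\,F_\gamma(\sqrt d\,\mbf a)\Vol(\mathcal S_d)$. By Theorem~\ref{th:dirichlet}, it is minimal exactly when the section is $\{\varrho_{jj}=\frac1d\}$ for some $j$. Undoing the conjugation completes the proof.
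\end{proof}

\end{document}
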